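\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Quantum Langevin Equations with Real Noise Require a Linear Thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An open system with a classical Hamiltonian environment obeys exact Langevin equations whose real, generally non-Gaussian noise is conditioned by the system's trajectory. For which quantum environments does this remain true? We prove that an ergodic, time-reversible thermostat with an entire characteristic functional admits such equations if and only if it is linear and Gaussian. This holds at every temperature $0\le T<\infty$, with no expansion in the coupling or in $\hbar$. Complex noise removes the obstruction: for every bounded coupling we construct exact equations in the system's own Hilbert space, driven by one unconditioned Poisson source.
\end{abstract}

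\maketitle

{\bf I. Introduction.} A Langevin equation replaces the environment of an open system by a random force. Let a system ``D'' interact with an environment ``B'' according to
\begin{equation}
H=H_d+H_b+\sum_{n=1}^N D_nB_n\,, \label{H}
\end{equation}
starting from a factorized state. Kuzovlev \cite{kuz} showed that in classical mechanics the replacement can be made exact. The system follows its Hamilton equations with the Hamiltonian $H_d+\sum_n z_n(t)D_n$, where the statistics of the real forces $z_n$ is conditioned by the past trajectory of ``D''. His paper ends by asking how far a nonlinear, non-Gaussian quantum version can go if only $c$-number noises and the Hilbert space of ``D'' are allowed.

Real Gaussian noise is known to suffice for a harmonic thermostat \cite{fv,schmid}. In general the conditional law of the force is a Fourier transform of the influence functional, and Gell-Mann and Hartle noted that it need not be positive \cite{gh}. It is now called the Keldysh quasi-probability \cite{nk}. Its negativity has been established for particular conductors and cavities \cite{bb,clerk} and traced to interference \cite{hc}. Perturbative non-Gaussian Langevin equations continue to be derived from it \cite{ccl,ch}. Recently Amoretti and Brattan found sharp positivity bounds for local noise in the classical limit, leaving colored and quantum noise open \cite{ab}. Layton, Sagawa and Funo showed that Markovian collisional noise can make anharmonic quantum dynamics Wigner positive \cite{lsf}. One might therefore expect a sufficiently hot or noisy nonlinear thermostat to have a positive law too. As far as we know, the thermostats that do have one have not been determined.

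We answer the question of \cite{kuz}, for the form of Langevin equations proposed there, in two situations:

i) when the noise is real. Then the thermostat must be exactly linear and, if ergodic, Gaussian (Secs.~III--IX). This is our main result. It resembles Hudson's theorem on positive Wigner functions \cite{hudson}, but concerns dynamics and needs no pure state;

ii) when the noise is complex. Then every environment with bounded $B_n$ is admissible (Sec.~X).

\medskip
{\bf II. Characteristic functionals.} We put $\hbar=1$, $\beta=1/T$ and $X\circ Y=(XY+YX)/2$. Each time argument silently carries a channel index $n$, and integration over time includes summation over that index.

Since ``B'' may be infinite, we describe it by its stationary correlators $\langle B(t_1)\dots B(t_k)\rangle$, assumed continuous. They define a Hilbert space, a unit vector $\Omega$ and Hermitian operators $B(t)=e^{iLt}Be^{-iLt}$, with $L\Omega=0$ and $\langle X\rangle=(\Omega,X\Omega)$. The vectors $X\Omega$, with $X$ a polynomial in the $B(t)$, are dense, and operator identities are understood on them. For a Gibbs state one may take $\Omega=\rho_b^{1/2}$ and $L=[H_b,\,\cdot\,]$. We make three assumptions.

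(i) {\it Equilibrium.} At $T>0$ the Kubo--Martin--Schwinger (KMS) condition \cite{hhw} holds. We use it in the form
\begin{equation}
\|e^{-\beta L/2}X\Omega\|=\|X^\dagger\Omega\|\,. \label{kms}
\end{equation}
At $T=0$ we have $L\ge0$ and $\ker L=\mathbb C\Omega$.

(ii) {\it Time reversal.} There is an antiunitary $\Theta$ with $\Theta\Omega=\Omega$ and $\Theta B_n(t)\Theta^{-1}=\epsilon_nB_n(-t)$, where $\epsilon_n=\pm1$.

(iii) {\it Entire characteristic functional.} The numbers $c_k=\sup\|B(t_1)\dots B(t_k)\Omega\|$ satisfy $\sum_k c_kr^k/k!<\infty$ for all $r$.

The first two are the quantum versions of the assumptions in Sec.~IV of \cite{kuz}. The third holds for bounded $B_n$, for Gaussian ones, and for sums of independent contributions of these kinds. Differentiability of $B(t)$ is not required. We call the thermostat {\it ergodic} if $\ker L=\mathbb C\Omega$.

For complex $F\in L^1$ define
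\begin{equation}
V[F]=\sum_{k\ge0}(-i)^k\!\!\int_{t_1>\dots>t_k}\!\! F(t_1)\dots F(t_k)\,B(t_1)\dots B(t_k)\,d^kt\,,\qquad
\Psi[F]=V[F]\Omega\,,\qquad Z[F]=\|\Psi[F]\|^2 .
\end{equation}
Then $V[F]^{-1}=V[\bar F]^\dagger$, so $Z>0$. Let $\partial_h$ denote the complex derivative in the direction $h$.

Any finite product of the operators $B(t)$, $V$, $V^\dagger$ and their derivatives is a series whose $k$-th order coefficients have total mass at most $Cr^k/k!$. By (iii) it converges on $\Omega$, with a bound depending only on the $L^1$ norms involved. In particular $\Psi$ is entire, and
\begin{equation}
\|\partial_{h_1}\dots\partial_{h_m}\Psi[F]\|\le C\,\|h_1\|_1\dots\|h_m\|_1 \label{der}
\end{equation}
uniformly on bounded sets of $F$.

The quantum stochastic representation \cite{sr} expresses the state of ``D'' as the formal average of the solution of
\begin{equation}
d\widetilde\rho_d/dt=\sum_n y_n(t)\,D_n\circ\widetilde\rho_d-i\Big[H_d+\sum_n x_n(t)D_n\,,\,\widetilde\rho_d\Big]. \label{sle}
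\end{equation}
The characteristic functional of $x$ and $y$, at real $f$, is
\begin{equation}
\Xi\{u,f\}=\Big\langle\!\Big\langle e^{\int(ux+fy)\,dt}\Big\rangle\!\Big\rangle=\big(\Psi[f+i\bar u/2],\,\Psi[f+iu/2]\big). \label{xi}
\end{equation}
For real $u$ it equals $Z[f+iu/2]$. Its derivatives with respect to $u$ at $u=0$ are
\begin{equation}
M_k=\big\langle B_f(t_1)\circ(B_f(t_2)\circ(\dots\circ B_f(t_k)))\big\rangle\,,\qquad t_1<\dots<t_k\,, \label{mom}
\end{equation}
where $B_f(t)$ is the Heisenberg operator for the Hamiltonian $H_b+\sum_n f_n(t)B_n$.

\medskip
{\bf III. State-dependent real noise.} In \cite{kuz} the auxiliary noise $y$ is eliminated by introducing a force $z$ with the conditional statistics
\begin{equation}
\Big\langle\!\Big\langle e^{\,i\int v z\,dt}\Big\rangle\!\Big\rangle^{f}=\Xi\{iv,f\}\,, \label{def}
\end{equation}
where $f_n(t)$ is the trajectory of $D_n$. We say that ``B'' has a {\it real Langevin form} if, for every real $f$, Eq.~(\ref{def}) holds for some real random process $z$, possibly generalized, with a nonnegative probability law. Here $f$ and $v$ may be taken smooth and compactly supported.

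This definition is forced already by the simplest quantum systems. Let ``D'' have $H_d=0$, two coordinates $q=(q_1,q_2)$ and the coupling $D=f(t)+q_1v_1(t)+q_2v_2(t)$. The exact evolution multiplies $\rho_d(q-\lambda/2,\,q+\lambda/2)$ by $\Xi\{i\lambda\cdot v,\,f+q\cdot v\}$. So the Wigner function is convolved, in the momenta, with a kernel having this Fourier transform. If any real stochastic equations propagate all Wigner functions exactly, that kernel is a probability measure. By continuity this is true in particular at $q=0$.

An entire characteristic function continues to the Laplace transform of its measure, and a Laplace transform is log-convex by H\"older's inequality. Hence both Eq.~(\ref{def}) and the requirement just described imply property (b) below. It extends to $u,f\in L^1$ by continuity.

\medskip
\noindent{\bf Theorem 1.} {\it Assume (i)--(iii) and $0\le T<\infty$. Consider the following properties:

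(a) ``B'' has a real Langevin form;

(b) $\ln\Xi\{u,f\}$ is convex in real $u$ for every real $f$;

(c) $[[B(t_1),B(t_2)],B(t_3)]=0$ for all times and channels;

(d) ``B'' is linear and Gaussian, that is, its commutators are $c$-numbers and its correlators obey Wick's theorem.

\noindent Then (d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c). For an ergodic thermostat all four are equivalent. For bounded $B_n$, ergodic or not, (a) holds if and only if the $B_n$ commute with one another and are constant in time.}
\medskip

The substantial step is (b)$\Rightarrow$(c). For $T>0$, equilibrium turns convexity into exponential smallness of a nonlinear susceptibility at high frequencies, and causality then makes that susceptibility vanish. We assume $T>0$ in Secs.~IV--VII and treat $T=0$ in Sec.~VIII.

\medskip
{\bf IV. Fluctuation-dissipation relations.} We need two standard consequences of (\ref{kms}) for polynomials $X$ and $Y$.

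(K1) If $X\Omega=0$, then $X=0$. Indeed, $\|X^\dagger Y^\dagger\Omega\|=\|e^{-\beta L/2}YX\Omega\|=0$ for every $Y$.

(K2) If $\langle[X,Y(t)]\rangle=0$ for all $t$, then $\langle XY(t)\rangle$ is constant. In the ergodic case it equals $\langle X\rangle\langle Y\rangle$. To see this, write $\langle XY(t)\rangle=\int e^{i\omega t}dm(\omega)$. Polarization of (\ref{kms}) gives $\langle Y(t)X\rangle=\int e^{i\omega t-\beta\omega}dm(\omega)$, so $m$ is concentrated at $\omega=0$.

Let $\mathcal F$ be the class of entire functions $F$ for which $a\mapsto F(\cdot-a)$ is an entire map into $L^1$. It is dense in $L^1$. For $F\in\mathcal F$ we write $\bar F(z)=\overline{F(\bar z)}$. The identity $e^{iLa}\Psi[F]=\Psi[F(\cdot-a)]$ continues to complex $a$, so
\begin{equation}
e^{-\tau L}\Psi[F]=\Psi[F(\cdot-i\tau)]\,. \label{shift}
\end{equation}
Assumption (ii) gives
\begin{equation}
\Theta\,V[F]^\dagger\Omega=\Psi[\epsilon F(-\,\cdot)]\,. \label{rev}
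\end{equation}
Since $e^{-\beta L/2}$ is closed, (\ref{kms}) also holds for $X=V[F]$. Combining it with (\ref{shift}) and (\ref{rev}), we obtain
\begin{equation}
Z[F^\#]=Z[F]\,,\qquad F^\#(t)\equiv\epsilon F(i\beta/2-t)\,,\qquad F\in\mathcal F. \label{fdr}
\end{equation}
This is the known quantum generating fluctuation-dissipation relation \cite{qfdr,sieb}. The map $F\mapsto F^\#$ is a complex-linear involution.

\medskip
{\bf V. High-frequency consequences of positivity.} Property (b) makes $Z$ convex along every direction $ib$ with $b$ real. By (\ref{fdr}), $Z[G+i\lambda b^\#]=Z[G^\#+i\lambda b]$, so $Z$ is also convex along $ib^\#$. Taking the second derivative in real $\lambda$, we find
\begin{equation}
\mathrm{Re}\,\big(\Psi[G],\partial_g^2\Psi[G]\big)\le\|\partial_g\Psi[G]\|^2,\qquad g=b^\#,\quad b\in\mathcal F\ \text{real}. \label{conv}
\end{equation}
By continuity this holds for all $G\in L^1$, with no restriction on the size of $G^\#$. For $h\in\mathcal F$, the real function $b=h^\#+\overline{h^\#}$ gives
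\begin{equation}
g=h+\bar h(\cdot-i\beta)\,. \label{g}
\end{equation}

Take two wave packets, each in an arbitrary channel,
\begin{equation}
h_j(t)=e^{-t^2+i\xi_j\Lambda t}\,,\qquad \xi_1,\xi_2>1\,,\qquad \varepsilon\equiv e^{-\beta\Lambda/2}\,,\qquad\Lambda\to+\infty\,,
\end{equation}
and let $h=h_1\pm h_2$. Below, $C$ denotes constants independent of $\Lambda$. Direct substitution gives
\[
\|h_j\|_1\le C\,,\qquad \|h_j^\#\|_1\le C\varepsilon\,,\qquad \|\bar h_j(\cdot-i\beta)\|_1\le C\varepsilon^2 .
\]
Apply (\ref{conv}) and (\ref{g}) to $e^{i\theta}h$, estimate the second term of $g$ by (\ref{der}), and maximize over $\theta$. Uniformly on bounded sets of $G$,
\begin{equation}
\big|\big(\Psi[G],\partial_h^2\Psi[G]\big)\big|\le\|\partial_h\Psi[G]\|^2+C\varepsilon^2 . \label{sq}
\end{equation}
This has the form of the condition $|\langle a^2\rangle|\le\langle a^\dagger a\rangle$ obeyed by classical light in quantum optics.

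Now fix $F\in\mathcal F$. Apply (\ref{fdr}) to $F+\lambda_1h_1+\lambda_2h_2$ and take the mixed derivatives $\partial_{\lambda_j}\partial_{\bar\lambda_j}$ at zero, for one $j$ or for both. With (\ref{der}) this gives
\begin{equation}
\|\partial_{h_j}\Psi[F]\|=\|\partial_{h_j^\#}\Psi[F^\#]\|\le C\varepsilon\,,\qquad
\|\partial_{h_1}\partial_{h_2}\Psi[F]\|\le C\varepsilon^2 . \label{small}
\end{equation}

Put $G=F+\lambda k$, with $|\lambda|=\varepsilon$ and any $k$ such that $\|k\|_1\le1$. By (\ref{der}) and (\ref{small}), $\|\partial_h\Psi[G]\|\le C\varepsilon$. Hence the left side of (\ref{sq}) is at most $C\varepsilon^2$. Taylor's formula, on the other hand, gives
\[
\big(\Psi[G],\partial_h^2\Psi[G]\big)=\alpha_0+\lambda\alpha_1+\bar\lambda\alpha_2+O(\varepsilon^2)\,,\qquad
\alpha_1=\big(\Psi[F],\partial_k\partial_h^2\Psi[F]\big).
\]
Multiplying by $\bar\lambda$ and averaging over the phase of $\lambda$, we get $|\alpha_1|\le C\varepsilon$. Subtracting the two cases $h=h_1\pm h_2$,
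\begin{equation}
\big|\big(\Phi,\,\partial_k\partial_{h_1}\partial_{h_2}\Psi[F]\big)\big|\le C\varepsilon\,\|k\|_1\qquad\text{for }\Phi=\Psi[F]. \label{third}
\end{equation}

Let $\mathcal K$ be the closed span of all vectors $\Psi[G]$. Every derivative of $\Psi$ lies in $\mathcal K$. Therefore (\ref{third}) also holds, trivially, for every $\Phi\perp\mathcal K$.

\medskip
{\bf VI. Causality and double commutators.} Let $F_{>t}$ be the restriction of $F$ to times later than $t$. Then
\begin{equation}
\partial_k\Psi[F]=-i\int k(t)\,B^+_F(t)\,\Psi[F]\,dt\,,\qquad B^+_F(t)=V[F_{>t}]\,B(t)\,V[F_{>t}]^{-1}. \label{adv}
\end{equation}
Because $B^+_F(t)$ depends on $F_{>t}$ only,
\[
\big(\partial_{h_1}\partial_{h_2}B^+_F(t)\big)\Psi[F]=\int_t^\infty\!\!\int_t^\infty h_1(s_1)h_2(s_2)\,A_F(t;s_1,s_2)\,ds_1ds_2\,.
\]
The vector kernel $A_F$ is bounded in its time arguments, continuous for $s_1\ne s_2$, and entire in $F$. At $F=0$ it is
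\begin{equation}
A_0(t;s_1,s_2)=-[B(s_2),[B(s_1),B(t)]]\,\Omega\,,\qquad t<s_1<s_2\,. \label{A0}
\end{equation}

Apply $\partial_{h_1}\partial_{h_2}$ to (\ref{adv}). Besides the term just written, the Leibniz rule gives three terms $Y\chi$. Here $\chi$ is one of the vectors in (\ref{small}), and $Y$ is $B_F^+(t)$ or one of its first derivatives. The bounds of Sec.~II give
\[
\|Y\chi\|^2=(Y^\dagger Y\chi,\chi)\le C\|\chi\|\le C\varepsilon\,.
\]
Insert this in (\ref{third}) and let $k$ concentrate at the point $t$. For $\Phi=\Psi[F]$, and for $\Phi\perp\mathcal K$, the function
\[
I(\omega_1,\omega_2)=\int_t^\infty\!\!\int_t^\infty e^{i\omega_1(s_1-t)+i\omega_2(s_2-t)}\,e^{-s_1^2-s_2^2}\,\big(\Phi,A_F(t;s_1,s_2)\big)\,ds_1ds_2
\]
then satisfies
\begin{equation}
|I(\xi_1\Lambda,\xi_2\Lambda)|\le Ce^{-\beta\Lambda/4}\,,\qquad\Lambda\to+\infty\,. \label{decay}
\end{equation}

We now use the Paley--Wiener criterion \cite{koosis}. If $\phi\not\equiv0$ is bounded and holomorphic in the upper half-plane and continuous up to its boundary, then
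\[
\int_{-\infty}^{\infty}\frac{\ln|\phi(\Lambda)|}{1+\Lambda^2}\,d\Lambda>-\infty\,.
\]
The function $\phi(\Lambda)=I(\xi_1\Lambda,\xi_2\Lambda)$ is entire and bounded in the upper half-plane, while (\ref{decay}) makes the integral diverge. Hence $\phi\equiv0$. The entire function $I$ thus vanishes for all real $\omega_1,\omega_2>1$, and so identically. By uniqueness of the Fourier transform,
\begin{equation}
\big(\Phi,A_F(t;s_1,s_2)\big)=0\,,\qquad t<s_1<s_2\,. \label{zero}
\end{equation}

The choice $F=0$, $\Phi\perp\mathcal K$ shows that $A_0\in\mathcal K$. The other choice gives $(\Psi[\mu F],A_{\mu F})=0$ for all complex $\mu$. This is a convergent power series in $\bar\mu$ and $\mu$, so each of its coefficients vanishes. Summing the terms free of $\mu$, we get $(\Psi[F],A_0)=0$ for all $F\in\mathcal F$. Thus $A_0\perp\mathcal K$ as well, and $A_0=0$.

By (\ref{A0}) and (K1), $[B(t_3),[B(t_2),B(t_1)]]=0$ whenever $t_1<t_2<t_3$. Time reversal gives $[B(t_1),[B(t_2),B(t_3)]]=0$ for the same ordering. The Jacobi identity gives the remaining double commutator, and continuity covers coinciding times. This proves (b)$\Rightarrow$(c).

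\medskip
{\bf VII. From linearity to Gaussian statistics.} Under (c), a commutator $Y=[B(t),B(s)]$ commutes with all polynomials. By (K2) with $X=Y^\dagger$, the vector $Y\Omega$ is invariant. By (K1), $Y$ is then conserved, and in the ergodic case it is a $c$-number. The Dyson series for the force terminates:
\begin{equation}
B_f(t)=B(t)-i\int_{-\infty}^t[B(t),B(s)]\,f(s)\,ds\,. \label{lin}
\end{equation}

In the ergodic case we finish by Gaudin's argument \cite{gaudin}. Subtract constants so that $\langle B\rangle=0$. For $X=B(t_1)\dots B(t_k)$, let $X_j$ be the same product without its $j$-th factor, and put $X'=X-\sum_j\langle X_j\rangle B(t_j)$. Since the commutators are $c$-numbers, $\langle[X',B(t)]\rangle=0$. Then (K2) gives $\langle X'B(t)\rangle=0$, that is,
\[
\langle XB(t)\rangle=\sum_j\langle X_j\rangle\,\langle B(t_j)B(t)\rangle\,.
\]
This is Wick's recursion, so (c)$\Rightarrow$(d).

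Under (d), Eqs.~(\ref{mom}) and (\ref{lin}) give the familiar result \cite{fv}
\[
\ln\Xi\{u,f\}=\int u(t)\langle B_f(t)\rangle\,dt+\frac12\iint u(t)K(t,s)u(s)\,dt\,ds\,,
\]
where $K(t,s)=\langle B(t)\circ B(s)\rangle-\langle B(t)\rangle\langle B(s)\rangle$ is real and positive semidefinite. This is the functional of a real Gaussian process, so (d)$\Rightarrow$(a).

Finally let the $B_n$ be bounded. From (c) we have
\[
e^{i\lambda B(t)}B(s)e^{-i\lambda B(t)}=B(s)+i\lambda[B(t),B(s)]\,.
\]
The left side is bounded in real $\lambda$, so the commutator vanishes. Each $B_n$ then commutes with all polynomials and, as above, is conserved. Conversely, for conserved commuting $B_n$ we can take $z$ to be their joint value, which is random but constant in time. Theorem 1 is proved for $T>0$.

\medskip
{\bf VIII. Zero temperature.} Here we show (b)$\Rightarrow$(d) directly. Put $\mathcal T[F]=(\Omega,\Psi[F])$ and $W=\ln\mathcal T$. The latter is holomorphic and bounded on a small ball in $L^1$.

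Let $\hat k(\omega)=\int k(t)e^{i\omega t}dt$ be smooth with compact support in $\omega>0$, and put $k_\tau=\bar k(\cdot+2i\tau)$. Then $(k+k_\tau)(t-i\tau)$ is real, and $\|k_\tau\|_1\to0$ as $\tau\to+\infty$. By (b) and (\ref{shift}), for $F\in\mathcal F$ the function
\[
\lambda\mapsto\big\|e^{-\tau L}\,\Psi[F+i\lambda(k+k_\tau)]\big\|^2
\]
is log-convex on the real axis. The contractions $e^{-\tau L}$ converge strongly to the projector on $\Omega$. So this function tends to $|\mathcal T[F+i\lambda k]|^2$.

The phase of $k$ is arbitrary. Hence, for small $F$, the Hessian of $\mathrm{Re}\,W[F+\mu k]$ in the complex $\mu$ plane is positive semidefinite at $\mu=0$. Its trace is zero, because the function is harmonic. The Hessian therefore vanishes, and $\partial_k^2W=0$ on the whole ball by continuity.

Polarization gives $\partial_{k_1}\partial_{k_2}W=0$ for any two such positive-frequency functions. By (\ref{rev}), $\mathcal T[\epsilon F(-\,\cdot)]=\mathcal T[F]$, so the same is true for two negative-frequency functions. Among any three functions of these two types, two are of the same type. Consequently
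\begin{equation}
\partial_{h_1}\partial_{h_2}\partial_{h_3}W=0 \label{W3}
\end{equation}
on their closed span, which consists of all $h\in L^1$ with zero integral in every channel.

To remove this restriction, put $h^a=a^{-1}\int_0^ah(\cdot-s)\,ds$. Chronological ordering places an insertion at a very late time $t$ on the left, where it contributes $(B\Omega,e^{-iLt}\Psi[F])$. The mean ergodic theorem therefore gives
\[
\partial_{h^a}W[F]\to-i\int h\,\langle B\rangle\,dt\qquad(a\to\infty).
\]
The convergence is bounded and the limit does not depend on $F$. By Cauchy's formula, all further derivatives in fixed directions tend to zero. Now apply (\ref{W3}) to the functions $h_j-h_j^{a_j}$ and send $a_1,a_2,a_3$ to infinity one after another. This proves (\ref{W3}) for arbitrary $h_j$.

Thus $W$ is quadratic, and $\langle B(t_1)\dots B(t_m)\rangle$ obeys Wick's theorem for $t_1>\dots>t_m$. Since $L\ge0$, both sides of Wick's formula are boundary values of bounded functions holomorphic in the lower half-plane of each difference $t_j-t_{j+1}$. Equality on a half-line extends to the whole line, one difference at a time. So Wick's theorem holds for all times. It makes the commutators $c$-numbers, which gives (d) and (c).

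For bounded $B_n$ the commutators vanish as before. The spectral measure of $B_n\Omega$ is then symmetric and supported in $\omega\ge0$, hence at $\omega=0$. So $B_n\Omega=\langle B_n\rangle\Omega$, and commutativity gives $B_n=\langle B_n\rangle$. The converse implications of Sec.~VII hold unchanged. This completes the proof of Theorem 1.

\medskip
{\bf IX. Unperturbed noise.} Couplings quadratic in oscillator coordinates violate (iii). When the correlators are analytic in time, a separate argument covers them. It also shows that the obstruction is present already at $f=0$.

\medskip
\noindent{\bf Theorem 2.} {\it Assume (i) only, and let the correlators be real-analytic in time. If the quantities (\ref{mom}) at $f=0$ are the moments of a real random process, then $[[B(t_1),B(t_2)],B(t_3)]\,\Omega=0$. For $T>0$ this implies (c), and also (d) if the thermostat is ergodic.}
\medskip

Indeed, the covariance of the process $z$ is analytic, so $z(t)$ is analytic in mean square. Its moments are then analytic in each time separately. Put $\mathcal A_jX=B(t_j)\circ X$. The moments coincide with the analytic function $\langle\mathcal A_1\dots\mathcal A_k1\rangle$ for ordered times. Continuing in one variable at a time, we see that they coincide everywhere. Hence this average is symmetric under all permutations of the $\mathcal A_j$.

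The map
\[
\delta X\equiv4[\mathcal A_1,\mathcal A_2]X=[[B(t_1),B(t_2)],X]
\]
is a derivation. (The same commutator is responsible for the time asymmetry of weak measurements \cite{bfb}.) The operator $Y=\delta B(t_3)$ is Hermitian, and $\delta(B(t_3)\circ Y)-B(t_3)\circ\delta Y=Y^2$. Therefore
\begin{equation}
\|Y\Omega\|^2=16\,\big\langle\,[[\mathcal A_1,\mathcal A_2],\mathcal A_3]\,[\mathcal A_1,\mathcal A_2]\,\mathcal A_3\,1\,\big\rangle\,.
\end{equation}
The right side vanishes by symmetry. The remaining claims follow from (K1) and the proof of (c)$\Rightarrow$(d), which used neither (ii) nor (iii).

\medskip
{\bf X. Complex noise and Langevin equations.} Complex noises are widely used for Gaussian baths \cite{sg}. For other baths, existing schemes propagate bath states or expand in cumulants \cite{breuer,shao,hsieh}. We combine Terwiel's cumulants \cite{terwiel} with the idea of replacing complex weights by probabilities on a complexified space \cite{wein}. The result shows that reality of the noise is the essential restriction in Theorem 1.

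\medskip
\noindent{\bf Theorem 3.} {\it Let the $B_n$ be bounded, and let the interaction start at $t=0$. Then (\ref{def}) holds for a complex shot noise $z(t,f)$ which is a causal functional of $f$ and of a marked Poisson process independent of $f$. There are also complex shot noises $x,y$, independent of ``D'', such that for bounded $D_n$ the ordinary expectation of the solution of (\ref{sle}) is the exact $\rho_d(t)$ at all times.}
\medskip

Consider maps $\mathcal A(t)$ on bounded operators, with $J$ channels and norm at most $\kappa$. For $z$ we take $\mathcal A(t)X=B_f(t)\circ X$. For $x$ and $y$ we take $B(t)\circ X$ and $i[B(t),X]$, respectively. Put $QX=X-\langle X\rangle1$ and
\[
g_k=\langle\mathcal A(t_1)Q\mathcal A(t_2)Q\dots Q\mathcal A(t_k)1\rangle\,,\qquad t_1<\dots<t_k\,,\qquad|g_k|\le(2\kappa)^k/2\,.
\]
Inserting $1=(1-Q)+Q$ between neighbors expresses $\langle\mathcal A(t_1)\dots\mathcal A(t_m)1\rangle$ as a sum of products of $g$'s. The sum runs over all divisions of the times into consecutive groups.

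Take a Poisson process on $t>0$ whose points carry a channel and one of four marks: {\it first}, {\it middle}, {\it last}, {\it single}. Each combination has rate $\nu$, so the total rate is $\nu_0=4J\nu$. Each point also carries two independent unit complex numbers. One of them, $\zeta$, is uniform. The other, $\eta=e^{i\theta}$, has density $(1+\cos\theta)/2\pi$, so that $\mathsf E\,\eta=1/2$ and $\mathsf E\,\eta^m=0$ for $m\ge2$.

A {\it block} is either one point marked single, or a run of consecutive points marked first, then middle any number of times (possibly none), then last. Put $a=2\kappa/\nu$. Every point marked first or middle emits, in its channel, a delta-pulse of amplitude $a\zeta$. The final point of a block $t_1<\dots<t_k$ emits a pulse of amplitude
\begin{equation}
w\,\eta\,\bar\zeta_1\dots\bar\zeta_{k-1}\,,\qquad w=\frac{2g_k\,e^{\nu_0(t_k-t_1)}}{\nu^ka^{k-1}}\,,\qquad|w|\le a\,e^{\nu_0(t_k-t_1)}. \label{pulse}
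\end{equation}
Other points emit nothing. This rule uses only the past of the source and of $f$. On a finite time interval the amplitudes are bounded and the number of points is Poissonian, so all averages below converge absolutely.

Let $u$ be a bounded test function supported in that interval. Average over the phases the exponential of $u$ integrated against the noise. A point outside all blocks contributes the factor 1. A block contributes
\[
\sum_{m\ge0}\mathsf E\,\eta^m\,\frac{(w\,u(t_k))^m}{m!}\prod_{j<k}\frac{(a\,u(t_j))^m}{m!}
=1+\frac{e^{\nu_0(t_k-t_1)}}{\nu^k}\,g_k\,u(t_k)\dots u(t_1)\,.
\]
Expand the product of these factors. Distinct blocks occupy disjoint time intervals. The probability density for given non-overlapping groups of times and channels to be blocks is the product of the factors $\nu^ke^{-\nu_0(t_k-t_1)}$. These cancel the prefactors above, and summation over the groups gives
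\begin{equation}
1+\sum_{m\ge1}\int_{t_1<\dots<t_m}\langle\mathcal A(t_1)\dots\mathcal A(t_m)1\rangle\,u(t_m)\dots u(t_1)\,d^mt\,. \label{series}
\end{equation}
For $z$, this is $\Xi\{u,f\}$ by (\ref{mom}).

The calculation never changes the order of the $u(t_j)$. It therefore remains valid when they are bounded superoperators and each pulse acts through its exponential. Take $u=-i[D(t),\,\cdot\,]$ in the $x$ channels and $u=D(t)\circ$ in the $y$ channels, in the interaction picture. Since
\[
[D\otimes B,\,\rho\otimes\sigma]=[D,\rho]\otimes(B\circ\sigma)+(D\circ\rho)\otimes[B,\sigma]\,,
\]
the series (\ref{series}) is exactly the Dyson series for $\rho_d$. This proves Theorem 3.

\medskip
{\bf XI. Discussion.} In Sec.~X of \cite{kuz} it is argued that a classical thermostat with state-independent noise must be linear and Gaussian. State dependence is what makes nonlinear classical models possible. Theorem 1 shows that it gives no such freedom in quantum mechanics. The kernel in (\ref{lin}) is conserved, so real noise excludes both nonlinear response and a friction that fluctuates in time.

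There is no conflict with the classical result. With $\hbar$ restored, the small parameter of Sec.~V is $e^{-\beta\hbar\Lambda/2}$. Any $\beta\hbar>0$ violates the Paley--Wiener criterion, whereas $\beta\hbar=0$ gives no decay at all.

The theorems concern exact equations. They do not bound the size of the negativity, and they leave room for good semiclassical or coarse-grained approximations. They do not address operator-valued noises, or orderings of the system's operators other than the symmetric one in (\ref{sle}). For non-ergodic thermostats with unbounded $B_n$ we have proved the necessity of (c) but not its sufficiency. Theorem 3 makes no claim of numerical efficiency, since the amplitudes (\ref{pulse}) can be large.

\medskip
{\bf XII. Examples: defect and oscillators.} Let ``B'' consist of a time-reversible linear Gaussian thermostat with force $B_G$ and one independent two-level defect with Hamiltonian $\omega_0\sigma_z/2$, $\omega_0>0$. For $B=B_G+g\sigma_x$ assumptions (i)--(iii) hold, and
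\[
[[B(t),B(0)],B(0)]=-4g^3\sigma_y\sin\omega_0t\,.
\]
By Theorem 1 there is no real Langevin form for any $g\ne0$. This is so however high the temperature, and however strong and broadband the Gaussian part.

Next let $B=\sum_j\gamma_jq_j^2\ne0$ for finitely many harmonic oscillators of unit mass. This is the coordinate part of the coupling studied in \cite{ch}. The correlators are analytic, and
\[
[[B,\dot B],\dot B]=-16\sum_j\gamma_j^3q_j^2\,,
\]
which does not annihilate $\Omega$ at any $T\ge0$. By Theorem 2, no probability law of a real force has the exact moments of this model, even when the system is held at $f=0$.

\medskip
{\bf XIII. Conclusion.} We have determined how far the exact Langevin form of \cite{kuz} extends to ergodic quantum thermostats satisfying (i)--(iii). With real noise it extends to the linear Gaussian ones and to no others, because positivity of the noise law, thermal equilibrium and causality together force the response to be linear. With complex noise, every bounded coupling has an exact description in the open system's own Hilbert space, driven by an unconditioned $c$-number source. It remains to find how accurately real noise can approximate a given nonlinear thermostat at small $\beta\hbar$.

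\end{document}
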